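\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qu}[1]{\widehat{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{example}{Example}

\begin{document}

\title{Sharp Semi-Classical Bounds and the Ehrenfest Time\\ in Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately, and for how long, a finite or infinite lattice of
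quantum spins of magnitude $s$ follows the dynamics of classical spins. We prove
a Egorov theorem in operator norm with error $O(e^{2\mu t}/s)$, where $\mu$ is any
number larger than the maximal Lyapunov exponent $\lambda$ of the classical flow.
We also prove a matching lower bound. It shows that the Ehrenfest time is
$(\log s)/2\lambda$ to leading order, for every interaction in our class that has
a spatial moment of some positive order. In the mean-field limit we obtain an
explicit upper bound.
\end{abstract}

\section{Introduction}

This letter is about the error made when quantum spins are replaced by classical
ones. For partition functions the question was studied in \cite{Lieb,Simon}. For
the dynamics, Fr\"ohlich, Knowles and Lenzmann \cite{FKL} proved Egorov-type
theorems, uniformly in the volume, in the large-spin and mean-field limits. In the
large-spin limit they compare the quantum evolution of a polynomial $A$ with the
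quantization of a polynomial that is $\epsilon$-close to its classical evolution.
They bound the difference by $\epsilon+C(\epsilon,t,A)/s$, provided that the
$n$-body part of the interaction is exponentially small in $n$. Beyond short
times, this specifies neither a rate of convergence nor a range of validity in $t$.

Later work on large spins includes another derivation of the classical equations
\cite{Mori}, bounds on operator growth that stay finite as $s\to\infty$
\cite{YL}, and fluctuation bounds $e^{Ct}/s$ with a volume-dependent constant $C$
\cite{AAEM}. For finitely many degrees of freedom, Egorov's theorem is known on
logarithmic time scales \cite{BGP,BR}, up to the Ehrenfest time
$\abs{\log\hbar}/2\lambda$; see \cite{AN,N}. Its breakdown has been analysed in
particular systems, for instance in \cite{DBR,HRR,Han}. The lack of a general
converse was pointed out in \cite{W}, and we are not aware of one that has
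appeared since.

We prove the long-time estimate and its converse, in finite and in infinite
volume. Let $\alpha^t$ and $\qu\alpha^t$ be the classical and quantum evolutions,
let $Q$ be Berezin's quantization, and let $\lambda$ be the maximal Lyapunov
exponent of the classical flow. For the Hamiltonians of \cite{FKL}, with the
exponential weight in $n$ replaced by $n^2$, we show that
\begin{equation}\label{intro}
\norm{\qu\alpha^t\qu A-Q(\alpha^tA)}\;\le\;C(\mu,A)\,\frac{e^{2\mu t}}{s}
\qquad\text{for all } \mu>\lambda,\ t\ge0\,.
\end{equation}
If the interaction has a spatial moment of some positive order and $\lambda>0$,
then \eqref{intro} is optimal in both $s$ and $t$. At time $t=\tau\log s$ with
$0<\tau<1/2\lambda$, the error for single-spin observables equals
$s^{2\lambda\tau-1+o(1)}$. For $\tau>1/2\lambda$, the error on $[0,\tau\log s]$
does not tend to zero. The same holds for expectation values in coherent states.
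We assume neither hyperbolicity nor translation invariance, and we show that the
spatial moment condition cannot be dropped. For the nearest-neighbour XY model on
$\Z^d$ our bounds locate the Ehrenfest time up to an additive constant:
\[
t_{\mathrm E}\;=\;\frac{\log s}{4d}+\frac{\log\log s}{8}+O(1)\,.
\]

Section~\ref{sec:ls} treats the large-spin limit. After introducing the two
systems and the quantization map, we prove the upper bounds in
Theorems~\ref{thm:egorov} and~\ref{thm:coh}. Our main results are the two-sided
estimate in Theorem~\ref{thm:two} and the determination of the Ehrenfest time in
Theorem~\ref{thm:ehr}. In Section~\ref{sec:mf} we apply the method to the
mean-field limit, where we obtain an upper bound only (Theorem~\ref{thm:mf}).

\section{Large-Spin Limit}\label{sec:ls}

Throughout, $\Lambda\subset\Z^d$ is finite or infinite, so that the thermodynamic
limit is included. We take $t\ge0$; negative times are covered by changing the
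sign of the Hamiltonian. Positive constants $c,C$ never depend on $s$, on $t$, on
lattice sites or on spin configurations.

\subsection{A system of classical spins}

Let $\Gamma=(\mathbb S^2)^\Lambda$, with the product topology. We use the
coordinates $M_i(x)$, $i\in I=\{+,3,-\}$, where $M_\pm=(M_1\pm iM_2)/\sqrt2$, and
write $\mathfrak P$ for the polynomials in these variables. The rotations of the
spin at $y$ are generated by
\[
L(y)=M(y)\wedge\frac{\partial}{\partial M(y)}\,,\qquad L_e(y)=e\cdot L(y)\,,
\]
and the Poisson bracket is fixed by $\{e\cdot M(y),f\}=L_e(y)f$. For a scalar or
vector-valued function $f$ on $\Gamma$ we define the functions
\[
\abs{\nabla_yf}=\sup_e\abs{L_e(y)f}\,,\qquad
\abs{\nabla_y\nabla_zf}=\sup_{e,e'}\abs{L_e(y)L_{e'}(z)f}\,,
\]
where $e,e'$ are real unit vectors, and the seminorms
\[
\norm f_{(1)}=\sum_y\norm{\nabla_yf}_\infty\,,\qquad
\norm f_{(2)}=\norm f_{(1)}+\sum_{y,z}\norm{\nabla_y\nabla_zf}_\infty\,.
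\]
For $k=1,2$, the space $\mathscr C^k$ consists of the $f\in C(\Gamma)$ that have
continuous partial derivatives up to order $k$ and satisfy $\norm f_{(k)}<\infty$.

As in \cite{FKL}, the Hamilton function is the formal sum
$H=\sum_\alpha V(\alpha)M^\alpha$ over multi-indices $\alpha\in\N^{I\times\Lambda}$
of finite degree $\abs\alpha\ge1$. We require
$\overline{V(\alpha)}=V(\bar\alpha)$, where the bar exchanges $+$ and $-$. With
$\abs{\alpha(x)}=\sum_i\alpha_i(x)$, set
\[
\norm V_p=\sup_x\sum_\alpha\abs{\alpha(x)}\,\abs\alpha^p\,\abs{V(\alpha)}\,,\qquad
J(x,y)=\sum_\alpha\abs{\alpha(x)}\,\abs{\alpha(y)}\,\abs{V(\alpha)}\,.
\]
The hypothesis of \cite{FKL} implies that $\norm V_p<\infty$ for all $p$. We always
assume that $\norm V_1<\infty$. The matrix $J$ is symmetric and its row sums are at
most $\norm V_1$. Hence its norm on $\ell^1$, $\ell^2$ and $\ell^\infty$ is at most
$\norm V_1$. The equation of motion is the Landau-Lifshitz equation
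\begin{equation}\label{LL}
\dot M(x)=B_x(M)\wedge M(x)\,,\qquad
B_x=\sum_\alpha V(\alpha)\frac{\partial M^\alpha}{\partial M(x)}\,.
\end{equation}

\begin{lemma}\label{lem:flow}
Equation \eqref{LL} generates a continuous flow $\phi^t$ on $\Gamma$. Write
$M(t)=\phi^t(M)$, $\alpha^tf=f\circ\phi^t$ and
\[
G_t(x,y)=\norm{\nabla_yM(t,x)}_\infty\,,\qquad g(t)=\sup_x\sum_yG_t(x,y)\,.
\]
Then $G_t\le e^{tJ}$ and $G_{t+u}\le G_tG_u$ entrywise. If $f\in\mathscr C^1$, then
$\alpha^tf\in\mathscr C^1$, $\norm{\alpha^tf}_{(1)}\le g(t)\norm f_{(1)}$, and
$\frac{d}{dt}\alpha^tf=\{H,\alpha^tf\}$ in the supremum norm.
\end{lemma}

\begin{proof}
On the product of the closed unit balls we have $\abs{B_x}\le\norm V_1$ and
$\abs{\partial B_x/\partial M(y)}\le J(x,y)$. Thus the vector field is Lipschitz for
the $\ell^\infty$-norm. It conserves each $\abs{M(x)}$, so the flow exists for all
times. For finite $\Lambda$, the first term in the linearized equation
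\begin{equation}\label{lin}
\dot\xi(x)=B_x\wedge\xi(x)+\sum_y\Bigl(\frac{\partial B_x}{\partial M(y)}\,\xi(y)\Bigr)\wedge M(x)
\end{equation}
generates a rotation, and Gronwall's inequality gives $G_t\le e^{tJ}$.

For infinite $\Lambda$, keep only the terms of $H$ supported in a finite set
$\Lambda'$. This changes $M(t,x)$ by at most $\int_0^t(e^{uJ}\epsilon)(x)\,du$, where
$\epsilon(y)=\sum_{\supp\alpha\not\subset\Lambda'}\abs{\alpha(y)}\abs{V(\alpha)}$.
This bound tends to zero as $\Lambda'\uparrow\Lambda$. Each coefficient of
\eqref{lin} therefore converges uniformly in $M$. By dominated convergence in the
Dyson series, so does each first derivative of $M(t,x)$. The remaining claims follow
from the chain rule and the group property.
\end{proof}

Since $\phi^t$ is onto, $M(t,x)$ takes antipodal values, so that $g(t)\ge2/\pi$.
Moreover $g$ is submultiplicative and $g(t)\le e^{t\norm V_1}$. Hence the
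\emph{maximal Lyapunov exponent}
\[
\lambda=\lim_{t\to\infty}\frac{\log g(t)}{t}\in[0,\norm V_1]
\]
exists, and $g(t)\ge e^{\lambda t}\ge1$. For every $\mu>\lambda$ there is a $K$ such that
\begin{equation}\label{mu}
g(t)\le Ke^{\mu t}\qquad\text{for all }t\ge0\,.
\end{equation}
The size of the quantum fluctuations will be governed by
\[
\gamma(t)=\sup_{M,x}\Bigl(\sum_y\abs{\nabla_yM(t,x)}^2\Bigr)^{1/2}\,,\qquad
Z(t)=g(t)+\int_0^tg(t-u)\,\gamma(u)^2\,du\,.
\]
Note that $\gamma(0)=1$ and $G_t(x,y)\le\gamma(t)\le g(t)$.

\begin{lemma}\label{lem:hess}
Assume that $\norm V_2<\infty$.

{\rm(a)} Let $f=M_j(t,x)$ with $j\in\{1,2,3\}$, and let $W$ be a matrix with
nonnegative entries and norm at most $1$ on $\ell^2(\Lambda)$. Then, everywhere on
$\Gamma$,
\[
\sum_y\abs{\nabla_yf}+\sum_{y,z}W(y,z)\abs{\nabla_y\nabla_zf}\le CZ(t)\,.
\]

{\rm(b)} If \eqref{mu} holds with $\mu>0$, then $\alpha^t$ preserves $\mathscr C^2$
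and $\norm{\alpha^tf}_{(2)}\le Ce^{2\mu t}\norm f_{(2)}$. Here $C$ depends only on
$\norm V_2$, $K$ and $\mu$.
\end{lemma}

\begin{proof}
Extend the vector field off $\Gamma$ by $F_x(M)=B_x(M/\abs M)\wedge M(x)$, where
each spin in $M/\abs M$ is normalized separately. The extended flow commutes with
rescalings of the individual spins. At points of $\Gamma$, the $(x,y)$ block of its
Jacobian therefore has norm at most $\tilde G_t(x,y)=G_t(x,y)+\delta_{xy}$. At such
points we also have
\[
\abs{D^2F_w[\xi,\xi']}\le\sum_{a,a'}J'(w;a,a')\abs{\xi(a)}\abs{\xi'(a')}\,,\qquad
\sup_w\sum_{a,a'}J'(w;a,a')\le C\norm V_2\,,
\]
for a kernel $J'\ge0$ independent of $M$. Put $\xi=L_e(y)M(t)$,
$\xi'=L_{e'}(z)M(t)$ and $\zeta=L_e(y)L_{e'}(z)M(t)$. Then
$\dot\zeta=DF\,\zeta+D^2F[\xi,\xi']$ and $\abs{\zeta(0,w)}\le\delta_{wy}\delta_{yz}$.
Duhamel's formula gives the pointwise bound
\begin{multline}\label{hess}
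\abs{\nabla_y\nabla_zM(t,x)}\le\delta_{yz}\tilde G_t(x,y)\\
+\int_0^tdu\sum_{w,a,a'}\tilde G_{t-u}(x,w)\,J'(w;a,a')\,
\abs{\nabla_yM(u,a)}\,\abs{\nabla_zM(u,a')}\,.
\end{multline}
For infinite $\Lambda$, the existence and continuity of $\zeta$ follow from the
approximation used in Lemma~\ref{lem:flow}, again by dominated convergence.

The row sums of $\tilde G_t$ are at most $2g(t)$. Part (a) now follows from
$W(y,y)\le1$ and
\[
\sum_{y,z}W(y,z)\abs{\nabla_yM(u,a)}\abs{\nabla_zM(u,a')}\le\gamma(u)^2\,.
\]
Taking suprema in \eqref{hess} before summing, we find instead
\[
\sum_{y,z}\norm{\nabla_y\nabla_zM(t,x)}_\infty
\le2g(t)+C\int_0^tg(t-u)g(u)^2\,du\le Ce^{2\mu t}\,.
\]
By the chain rule, $\norm{\nabla_y\nabla_z\alpha^tf}_\infty$ is bounded by a constant
times
\[
\sum_{a,a'}\bigl(\norm{\nabla_a\nabla_{a'}f}_\infty+\delta_{aa'}\norm{\nabla_af}_\infty\bigr)
G_t(a,y)G_t(a',z)
+\sum_a\norm{\nabla_af}_\infty\norm{\nabla_y\nabla_zM(t,a)}_\infty\,.
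\]
Summing over $y$ and $z$ proves (b).
\end{proof}

\subsection{A system of quantum spins}

Each site carries the spin-$s$ generators $S(x)=(S_1(x),S_2(x),S_3(x))$, and
$\qu{\mathfrak A}$ denotes the quasi-local algebra. We set $\qu S=S/s$, so that
\[
\sum_{j=1}^3\qu S_j(x)^2=r\,,\qquad r=1+\frac1s\,.
\]
In this section $s\ge1$, which ensures that $\norm{\qu S_i(x)}\le1$ for $i\in I$.
For $A\in\mathfrak P$, the operator $\qu A$ is obtained by replacing $M_i(x)$ with
$\qu S_i(x)$ and arranging the factors of each monomial in the order $+,3,-$. For
finite $\Lambda'\subset\Lambda$ let
\[
\qu H_{\Lambda'}=\sum_{\supp\alpha\subset\Lambda'}V(\alpha)\qu{M^\alpha}\,,\qquad
\qu\alpha^t_{\Lambda'}\mathcal A=e^{ist\qu H_{\Lambda'}}\mathcal A\,e^{-ist\qu H_{\Lambda'}}\,.
\]
Since we do not assume exponential decay in $\abs\alpha$, we check that the
thermodynamic limit exists. The argument is that of Lieb and Robinson \cite{LR}.

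\begin{lemma}\label{lem:td}
For every $\mathcal A\in\qu{\mathfrak A}$, the limit
$\qu\alpha^t\mathcal A=\lim_{\Lambda'\uparrow\Lambda}\qu\alpha^t_{\Lambda'}\mathcal A$
exists in norm. It defines a strongly continuous group of automorphisms.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be local and $\mathcal A(t)=\qu\alpha^t_{\Lambda'}\mathcal A$. Let
$c_y(t)$ be the supremum of $\norm{[\mathcal A(t),\mathcal B]}$ over operators
$\mathcal B$ at the site $y$ with $\norm{\mathcal B}\le1$. Then
$\norm{[\qu{M^\alpha},\mathcal A(t)]}\le\sum_z\abs{\alpha(z)}c_z(t)$. By the Jacobi
identity,
\[
\frac d{dt}[\mathcal A(t),\mathcal B]
=is\bigl[\qu H_{\Lambda'},[\mathcal A(t),\mathcal B]\bigr]
+is\bigl[[\qu H_{\Lambda'},\mathcal B],\mathcal A(t)\bigr]\,.
\]
The first term preserves the norm, and the second has norm at most
$4s\sum_zJ(y,z)c_z(t)$. Hence $c(t)\le e^{4stJ}c(0)$. The right side lies in
$\ell^1(\Lambda)$ and does not depend on $\Lambda'$. For $\Lambda''\supset\Lambda'$,
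Duhamel's formula yields
\[
\norm{\qu\alpha^t_{\Lambda''}\mathcal A-\qu\alpha^t_{\Lambda'}\mathcal A}
\le st\sum_y\bigl(e^{4stJ}c(0)\bigr)_y
\sum_{\supp\alpha\not\subset\Lambda'}\abs{\alpha(y)}\abs{V(\alpha)}\,.
\]
This tends to zero, locally uniformly in $t$. Negative times are treated in the same
way, and the claim follows by density.
\end{proof}

\subsection{Quantization}

Normal ordering is defined on polynomials, and $\alpha^tA$ is in general not a
polynomial. We therefore use the quantization of Berezin and Lieb
\cite{Berezin,Lieb}, which was extended to infinite lattices in \cite{DPV}. For
$M\in\mathbb S^2$, let $\ket M$ be a unit eigenvector of $M\cdot S$ with eigenvalue
$s$, and let $P_M$ be the projection onto it. If $f$ depends only on the spins in a
finite set $\Lambda'$, we put
\[
Q(f)=\int f(M)\bigotimes_{x\in\Lambda'}\frac{2s+1}{4\pi}\,P_{M(x)}\,dM(x)\,.
\]
This map is unital and completely positive, and it extends to a contraction
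$Q:C(\Gamma)\to\qu{\mathfrak A}$. In particular, $Q(f)^*Q(f)\le Q(\abs f^2)$.

The identities in the next lemma are known from quantum optics; see \cite{GBN}. For
related product estimates in finite dimensions we refer to \cite{CP,ARS}.

\begin{lemma}\label{lem:mult}
Let $e\in\C^3$ be a unit vector, $X=e\cdot\qu S(x)$ and $m=e\cdot M(x)$. For
$f\in C(\Gamma)$ we have
\begin{equation}\label{crude}
\norm{XQ(f)-Q(mf)}\le s^{-1/2}\norm f_\infty\,,\qquad
\norm{Q(f)X-Q(mf)}\le s^{-1/2}\norm f_\infty\,.
\end{equation}
If $f$ is continuously differentiable in $M(x)$, then
\begin{equation}\label{exact}
XQ(f)=Q\bigl(rmf+s^{-1}\mathcal D^+f\bigr)\,,\qquad
Q(f)X=Q\bigl(rmf+s^{-1}\mathcal D^-f\bigr)\,,
\end{equation}
where $\mathcal D^\pm=\frac12\,e\cdot\bigl(M(x)\wedge L(x)\mp iL(x)\bigr)$. In
particular, $is[X,Q(f)]=Q(\{m,f\})$ and $\qu S(x)=rQ(M(x))$.
\end{lemma}

\begin{proof}
By freezing the spins outside a finite set, we may assume that $\Lambda$ is finite.
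We omit the label $x$. Let $\grad=-M\wedge L$ be the gradient on the sphere. Then
\[
SP_M=sMP_M+\tfrac12(\grad+iL)P_M\,.
\]
Indeed, by rotation covariance it suffices to check this at the north pole. There
$\grad=(L_2,-L_1,0)$, $L_jP_M=-i[S_j,P_M]$ and $(S_1+iS_2)P_M=0$, which gives the
claim. Multiply by $f$ and integrate by parts, using
$\int f\grad P_M=\int(2Mf-\grad f)P_M$ and $\int fLP_M=-\int(Lf)P_M$. This proves the
first identity in \eqref{exact}, and the second is its adjoint.

Abbreviate $Q(f)=\int fP_M$, with $P_M$ now the product projection. From
$Q(M)=\qu S/r$ we get
\[
\sum_j\int(\qu S_j-M_j)P_M(\qu S_j-M_j)=r-2+1=\frac1s\,.
\]
For unit vectors $\psi,\psi'$, the Cauchy-Schwarz inequality therefore gives
\[
\Bigl|\int f\,\langle\psi',(X-m)P_M\psi\rangle\Bigr|
\le\norm f_\infty\Bigl(\int\norm{P_M(X-m)^*\psi'}^2\Bigr)^{1/2}
\Bigl(\int\norm{P_M\psi}^2\Bigr)^{1/2}\le\frac{\norm f_\infty}{\sqrt s}\,.
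\]
This bound and its adjoint are \eqref{crude}.
\end{proof}

Applying \eqref{exact} repeatedly to $Q(1)$, we find
\begin{equation}\label{poly}
\norm{\qu A-Q(A)}\le C(A)/s\qquad\text{for }A\in\mathfrak P\,.
\end{equation}
The difference between the quantum and classical generators is
\[
\mathcal R(f)=\sum_\alpha V(\alpha)\,\mathcal R_\alpha(f)\,,\qquad
\mathcal R_\alpha(f)=is[\qu{M^\alpha},Q(f)]-Q(\{M^\alpha,f\})\,.
\]

\begin{lemma}\label{lem:comm}
There is an absolute constant $C$ such that, for $f\in\mathscr C^1$ in \eqref{R1} and
$f\in\mathscr C^2$ in \eqref{R2} and \eqref{R3},
\begin{align}
\norm{\mathcal R(f)}&\le Cs^{-1/2}\norm V_1\norm f_{(1)}\,,\label{R1}\\
\norm{\mathcal R(f)}&\le Cs^{-1}\norm V_2\norm f_{(2)}\,,\label{R2}\\
\norm{\mathcal R(f)}&\le\frac Cs\,\sup_\Gamma\Bigl(\norm V_2\sum_y\abs{\nabla_yf}
+\sum_{y,z}J(y,z)\abs{\nabla_y\nabla_zf}\Bigr)
+\frac{C}{s^{3/2}}\norm V_3\norm f_{(2)}\,.\label{R3}
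\end{align}
\end{lemma}

\begin{proof}
Write $\qu{M^\alpha}=X_1\cdots X_n$ and $M^\alpha=m_1\cdots m_n$, where $n=\abs\alpha$
and the $k$th factor sits at the site $x_k$. With $f_k=\{m_k,f\}$,
Lemma~\ref{lem:mult} gives
\begin{equation}\label{leib}
is[\qu{M^\alpha},Q(f)]=\sum_kX_1\cdots X_{k-1}\,Q(f_k)\,X_{k+1}\cdots X_n\,,
\qquad\abs{f_k}\le C\abs{\nabla_{x_k}f}\,.
\end{equation}
In the $k$th term we move the factors $X_l$ inside $Q$ one at a time, always taking an
adjacent one, and replace them by $m_l$. The end result is $Q(\{M^\alpha,f\})$. Recall
that $\norm{X_l}\le1$ and $\abs{m_l}\le1$. By \eqref{crude}, each step costs at most
$s^{-1/2}\norm{f_k}_\infty$. Hence
$\norm{\mathcal R_\alpha(f)}\le Cs^{-1/2}n\sum_y\abs{\alpha(y)}\norm{\nabla_yf}_\infty$,
and \eqref{R1} follows.

Using \eqref{exact} instead, we obtain the identity
\[
\mathcal R_\alpha(f)=\frac1s\sum_{k\ne l}U_{kl}\,Q(\chi_{kl})\,U'_{kl}\,,\qquad
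\chi_{kl}=(m_l+\mathcal D^\pm_l)(p_{kl}f_k)\,.
\]
Here $p_{kl}$ is the product of the $m$'s that were moved before $X_l$, and
$U_{kl},U'_{kl}$ are the products of the $X$'s that remain outside. We have
$\abs{\chi_{kl}}\le C(n\abs{\nabla_{x_k}f}+\abs{\nabla_{x_l}\nabla_{x_k}f})$, so that
\begin{equation}\label{chi}
\sum_{k\ne l}\abs{\chi_{kl}}\le Cn^2\sum_y\abs{\alpha(y)}\abs{\nabla_yf}
+C\sum_{y,z}\abs{\alpha(y)}\abs{\alpha(z)}\abs{\nabla_y\nabla_zf}\,.
\end{equation}
The same bound holds with supremum norms on both sides, and this proves \eqref{R2}.

For \eqref{R3}, move the remaining factors inside $Q$ by means of \eqref{crude}. Then
$\mathcal R(f)$ equals $s^{-1}Q(\chi)$, with
$\abs\chi\le\sum_\alpha\abs{V(\alpha)}\sum_{k\ne l}\abs{\chi_{kl}}$, up to an error of
norm at most
\[
s^{-3/2}\sum_\alpha\abs{V(\alpha)}\,\abs\alpha\sum_{k\ne l}\norm{\chi_{kl}}_\infty
\le Cs^{-3/2}\norm V_3\norm f_{(2)}\,.
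\]
It remains to bound $\chi$ by \eqref{chi}.
\end{proof}

\subsection{Dynamics in the large-spin limit}

We can now compare the two evolutions.

\begin{theorem}\label{thm:egorov}
{\rm(a)} For $f\in\mathscr C^1$,
\[
\norm{\qu\alpha^tQ(f)-Q(\alpha^tf)}\le\frac{C\norm V_1}{\sqrt s}\,\norm f_{(1)}\int_0^tg(u)\,du\,.
\]

{\rm(b)} Assume that $\norm V_2<\infty$ and that \eqref{mu} holds with $\mu>0$. Then,
for $f\in\mathscr C^2$ and $A\in\mathfrak P$,
\[
\norm{\qu\alpha^tQ(f)-Q(\alpha^tf)}\le C\,\frac{e^{2\mu t}}s\,\norm f_{(2)}\,,\qquad
\norm{\qu\alpha^t\qu A-Q(\alpha^tA)}\le C(A)\,\frac{e^{2\mu t}}s\,.
\]
The constants depend on the system only through $\norm V_2$, $K$ and $\mu$.
\end{theorem}

\begin{proof}
For finite $\Lambda'$, differentiating $u\mapsto\qu\alpha^{t-u}_{\Lambda'}Q(\alpha^uf)$
gives
\[
\norm{\qu\alpha^t_{\Lambda'}Q(f)-Q(\alpha^tf)}
\le\int_0^t\bigl\lVert is[\qu H_{\Lambda'},Q(\alpha^uf)]-Q(\{H,\alpha^uf\})\bigr\rVert\,du\,.
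\]
By \eqref{leib}, the integrand is bounded by $C\norm V_1\norm{\alpha^uf}_{(1)}$ and
converges as $\Lambda'\uparrow\Lambda$. We conclude that
\begin{equation}\label{duh}
\norm{\qu\alpha^tQ(f)-Q(\alpha^tf)}\le\int_0^t\norm{\mathcal R(\alpha^uf)}\,du\,.
\end{equation}
Part (a) follows from \eqref{R1} and Lemma~\ref{lem:flow}. Part (b) follows from
\eqref{R2}, Lemma~\ref{lem:hess}(b) and \eqref{poly}.
\end{proof}

\begin{remarks*}
1. Any $\mu>\lambda$ is allowed, which gives \eqref{intro}. The choice $K=1$,
$\mu=\norm V_1$ gives constants that are independent of $\Lambda$. Approximating
$\alpha^tA$ by a polynomial and using \eqref{poly}, one recovers the estimate
$\epsilon+C(\epsilon,t,A)/s$ of \cite{FKL}.

2. Part (a) needs only the condition that makes \eqref{LL} Lipschitz, and it already
reaches the times $\tau\log s$ with $2\lambda\tau<1$. It is analogous to the Egorov
theorem for Wasserstein distances in \cite{CH}.
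\end{remarks*}

\subsection{Evolution of coherent states}

For $M\in\Gamma$, let $\rho_M$ be the product state defined by
$\bigotimes_x\ket{M(x)}$. Then $\nu_M=\rho_M\circ Q$ is a product probability measure
on $\Gamma$. We shall represent it as the image of a Gaussian measure.

At each site $y$, use coordinates in which $M(y)$ is the north pole, and map
$\omega_y\in\R^2$ to
\[
\Psi_y(\omega_y)=\Bigl(2\,\omega_y\,e^{-v/2}\sqrt{(1-e^{-v})/v}\,,\ 2e^{-v}-1\Bigr)\in\mathbb S^2\,,
\qquad v=\abs{\omega_y}^2\,.
\]
This map is smooth, has bounded derivatives, and does not depend on $s$. Its
differential at $0$ is twice an isometry. The polar angle $\vartheta$ of the image
satisfies $\cos^2(\vartheta/2)=e^{-v}$, and therefore
\begin{equation}\label{overlap}
\abs{\langle M(y)\vert\Psi_y(\omega_y)\rangle}=\cos^{2s}(\vartheta/2)=e^{-s\abs{\omega_y}^2}\,.
\end{equation}
Under $\nu_M$, the azimuth is uniform and $u=\cos^2(\vartheta/2)$ has the density
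$(2s+1)u^{2s}$ on $[0,1]$. Hence $\nu_M$ is the law of
$\Psi(\omega)=(\Psi_y(\omega_y))_{y\in\Lambda}$ if all components of $\omega$ are
independent centred Gaussian variables of variance
\[
\sigma^2=\frac1{4s+2}\,.
\]

For $f\in\mathscr C^2$ put $\tilde f=f\circ\Psi$. The chain rule gives
\begin{equation}\label{chart}
\abs{\partial_{\omega_y}\partial_{\omega_z}\tilde f}
\le C\bigl(\abs{\nabla_y\nabla_zf}+\delta_{yz}\abs{\nabla_yf}\bigr)\circ\Psi\,.
\end{equation}
If only finitely many of the $\omega_y$ are random and the others vanish, then for any
fixed $b\in(\R^2)^\Lambda$ we have
$\E\tilde f(b+\omega)-\tilde f(b)=\frac{\sigma^2}2\int_0^1\E\,\Delta\tilde f(b+\sqrt u\,\omega)\,du$,
where $\Delta$ acts on the random variables. Letting their number grow and using the
continuity of $f$, we obtain
\begin{equation}\label{bias}
\abs{\E\tilde f(b+\omega)-\tilde f(b)}
\le C\sigma^2\sup_\Gamma\sum_y\bigl(\abs{\nabla_yf}+\abs{\nabla_y\nabla_yf}\bigr)\,.
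\end{equation}

\begin{theorem}\label{thm:coh}
Under the assumptions of Theorem~\ref{thm:egorov}{\rm(b)}, for $A\in\mathfrak P$,
\[
\sup_{M\in\Gamma}\,\abs{\rho_M(\qu\alpha^t\qu A)-A(M(t))}\le C(A)\,\frac{e^{2\mu t}}s\,.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:egorov}(b) we may replace $\rho_M(\qu\alpha^t\qu A)$ with
$\nu_M(\alpha^tA)$. Now apply \eqref{bias} with $b=0$, and Lemma~\ref{lem:hess}(b).
\end{proof}

The lower bounds require one more property of coherent states. It is a dimension-free
form of the relation between Hankel operators and mean oscillation \cite{BBCZ}.

\begin{lemma}\label{lem:var}
For real $f\in C(\Gamma)$ we have
$\rho_M(Q(f)^2)\le\nu_M(f^2)-\frac12\Var_{\nu_M}(f)$.
\end{lemma}

\begin{proof}
By density we may assume that $\Lambda$ is finite and that $f$ is a polynomial. Let the
circle act on $\Gamma$ by rotating each spin about the fixed axis $M(y)$. This action
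preserves $\nu_M$. The Fourier components $f_k$ of $f$ are thus orthogonal in
$L^2(\nu_M)$, and $f_{-k}=\bar f_k$.

The operator $N=\sum_y(s-M(y)\cdot S(y))$ is nonnegative, and its kernel is spanned by
$\psi=\bigotimes_y\ket{M(y)}$. Lemma~\ref{lem:mult} gives $[N,Q(f_k)]=-kQ(f_k)$. Hence
the vectors $Q(f_k)\psi$ are mutually orthogonal, they vanish for $k>0$, and
$Q(f_0)\psi=\nu_M(f)\psi$. Therefore
\[
\norm{Q(f)\psi}^2\le\nu_M(f)^2+\sum_{k<0}\nu_M(\abs{f_k}^2)
\le\nu_M(f)^2+\tfrac12\Var_{\nu_M}(f)\,,
\]
which is the claim.
\end{proof}

\subsection{The Ehrenfest time}

We measure the failure of the classical approximation on the simplest observables, in
operator norm and in coherent states:
\begin{align*}
E_s(t)&=\sup_{x}\max_{j=1,2,3}\,\norm{\qu\alpha^t\qu S_j(x)-Q(M_j(t,x))}\,,\\
D_s(t)&=\frac1s+\sup_{M,x}\,\abs{\rho_M(\qu\alpha^t\qu S(x))-M(t,x)}\,.
\end{align*}
The term $1/s$ is included for convenience. Note that the definition of $D_s$ does not
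involve $Q$.

The next lemma is the key step. It rests on the observation that two overlapping states
cannot both follow their classical trajectories once these trajectories have separated.

\begin{lemma}\label{lem:low}
Assume that $\norm V_2<\infty$. Then, for $0<\theta\le\sigma$,
\[
\sqrt{D_s(t)}\ge c\bigl(\theta\gamma(t)-C\theta^2Z(t)\bigr)\,,\qquad
\sqrt{E_s(t)}\ge c\bigl(\sigma\gamma(t)-C\sigma^2Z(t)\bigr)\,.
\]
\end{lemma}

\begin{proof}
We may assume that $\gamma(t)>0$. There are $M$, $x$ and a Cartesian component $f$ of
$M(t,x)$ such that $\sum_y\abs{\nabla_yf}^2>\gamma(t)^2/4$ at $M$. In the chart $\Psi$
centred at $M$, we can then find a finitely supported unit vector
$b\in\ell^2(\Lambda;\R^2)$ with $\partial_b\tilde f(0)\ge\gamma(t)$. By \eqref{chart} and
Lemma~\ref{lem:hess}(a), with $W(y,z)=\abs{b_y}\abs{b_z}$, we have
$\abs{\partial_b^2\tilde f}\le CZ(t)$ everywhere. Thus
\begin{equation}\label{sep}
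\tilde f(\theta b)-\tilde f(0)\ge\theta\gamma(t)-C\theta^2Z(t)\,.
\end{equation}
Write $Y_j=\qu\alpha^t\qu S_j(x)$, and let $Y$ be the component corresponding to $f$.

We begin with $D_s$. The configuration $M'=\Psi(\theta b)$ differs from $M$ at finitely
many sites. So $\rho_M$ and $\rho_{M'}$ are given by unit vectors $\psi,\psi'$ in the
same representation, and \eqref{overlap} shows that
$\abs{\langle\psi,\psi'\rangle}=e^{-s\theta^2}\ge1/2$. Since $\sum_jY_j^2=r$,
\[
\sum_j\norm{(Y_j-M_j(t,x))\psi}^2=r+1-2\sum_jM_j(t,x)\,\rho_M(Y_j)\le2D_s(t)\,,
\]
and the same holds for $M'$ and $\psi'$. The identity
\[
\bigl(f(M)-f(M')\bigr)\langle\psi,\psi'\rangle
=\langle\psi,(Y-f(M'))\psi'\rangle-\langle(Y-f(M))\psi,\psi'\rangle
\]
now gives $\abs{f(M)-f(M')}\le4\sqrt{2D_s(t)}$. Together with \eqref{sep}, this proves
the first bound.

For $E_s$, let $v=\sum_j\Var_{\nu_M}(M_j(t,x))$. By the triangle inequality,
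Lemma~\ref{lem:var} and $\abs{M(t,x)}=1$,
\[
1\le\Bigl(\sum_j\norm{Y_j\psi}^2\Bigr)^{1/2}
\le\Bigl(1-\frac v2\Bigr)^{1/2}+\sqrt3\,E_s(t)\le1-\frac v4+\sqrt3\,E_s(t)\,.
\]
Hence $\Var\tilde f(\omega)\le v\le7E_s(t)$. The law of $\omega+\sigma b$ has the density
$\exp(b\cdot\omega/\sigma-1/2)$ with respect to that of $\omega$, and this density has
variance less than $2$. By the Cauchy-Schwarz inequality,
\[
\abs{\E\tilde f(\sigma b+\omega)-\E\tilde f(\omega)}\le\sqrt{14E_s(t)}\,.
\]
By \eqref{bias} and Lemma~\ref{lem:hess}(a), with $W$ the identity, the two expectations
are within $C\sigma^2Z(t)$ of $\tilde f(\sigma b)$ and $\tilde f(0)$, respectively. The
second bound now follows from \eqref{sep} with $\theta=\sigma$.
\end{proof}

For $\lambda>0$ we introduce the envelope
\[
\gamma_*(t)=\sup_{0\le u\le t}e^{3\lambda(t-u)/4}\,\gamma(u)\,.
\]
It satisfies $\gamma_*(t)\ge e^{3\lambda t/4}$ and
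$\gamma_*(u)\le e^{-3\lambda(t-u)/4}\gamma_*(t)$ for $u\le t$. Using \eqref{mu} with
$\mu=9\lambda/8$, we find
\begin{equation}\label{Z}
Z(t)+\int_0^tZ(u)\,du\le C\gamma_*(t)^2\,.
\end{equation}

\begin{theorem}\label{thm:two}
Assume that $\norm V_3<\infty$ and $\lambda>0$. Let $\mathcal E$ be either $E_s$ or
$D_s$. Then, for all $s\ge1$ and $t\ge0$,
\[
c\,\frac{\gamma(t)}{\sqrt s}-C\,\frac{\gamma_*(t)^2}{s}
\;\le\;\sqrt{\mathcal E(t)}\;\le\;C\,\frac{\gamma_*(t)}{\sqrt s}\,.
\]
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:low} with $\theta=\sigma$, and \eqref{Z}.
Since $\mathcal E\le3$, it suffices to prove the upper bound when $\gamma_*(t)^2\le s$.
We have $\norm{\qu S_j(x)-Q(M_j(x))}=1/(s+1)$. Insert \eqref{R3} into \eqref{duh}, and use
both parts of Lemma~\ref{lem:hess}, with $W=J/\norm V_1$ and $\mu=9\lambda/8$. This gives
\[
E_s(t)\le\frac1s+\frac Cs\int_0^tZ(u)\,du+\frac C{s^{3/2}}\,e^{9\lambda t/4}\,.
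\]
Here $e^{9\lambda t/4}\le\gamma_*(t)^3\le\sqrt s\,\gamma_*(t)^2$. By \eqref{Z} we conclude
that $E_s(t)\le C\gamma_*(t)^2/s$. Finally, \eqref{bias} and Lemma~\ref{lem:hess}(a) show
that $D_s(t)\le\sqrt3\,E_s(t)+CZ(t)/s$.
\end{proof}

So far the geometry of the lattice has played no role. To identify the growth rate of
$\gamma$, we assume that
\begin{equation}\label{decay}
\sup_x\sum_y\abs{x-y}^\kappa J(x,y)<\infty\qquad\text{for some }\kappa\in(0,1]\,.
\end{equation}
This holds for every finite $\Lambda$, for interactions of finite range, and for pair
interactions that decay like $\abs{x-y}^{-d-\epsilon}$. The following lemma adapts an
argument of Barnes \cite{Barnes} for spectral radii of integral operators.

\begin{lemma}\label{lem:barnes}
If \eqref{decay} holds, then $\gamma(t)=e^{(\lambda+o(1))t}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $\gamma\le g$, only the lower bound needs proof. For a nonnegative matrix $G$, let
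$\norm G$ be the supremum of its row sums, and let
$[G]=\sup_x\sum_y\abs{x-y}^\kappa G(x,y)$. The subadditivity of $\abs\cdot^\kappa$ gives
$[GG']\le[G]\norm{G'}+\norm G[G']$. In particular, $[G_t]\le t[J]e^{t\norm J}$.

Given $\epsilon>0$, choose $T$ with $g(T)\le e^{(\lambda+\epsilon/2)T}$. From
$G_{nT+u}\le G_T^nG_u$ we get
$[G_{nT+u}]\le n[G_T]g(T)^{n-1}g(u)+g(T)^n[G_u]$, and hence
$[G_t]\le C_\epsilon e^{(\lambda+\epsilon)t}$. Splitting each row sum at distance $R$, we
obtain
\[
e^{\lambda t}\le g(t)\le(2R+1)^d\gamma(t)+R^{-\kappa}C_\epsilon e^{(\lambda+\epsilon)t}\,.
\]
The choice $R^\kappa=2C_\epsilon e^{\epsilon t}$ yields
$\gamma(t)\ge c_\epsilon e^{(\lambda-d\epsilon/\kappa)t}$.
\end{proof}

\begin{theorem}\label{thm:ehr}
Assume that $\norm V_2<\infty$ and that \eqref{decay} holds. Let $\tau>0$ and
$T=\tau\log s$.

{\rm(a)} If $2\lambda\tau<1$, then
$\sup_{t\le T}\bigl(E_s(t)+D_s(t)\bigr)\le s^{2\lambda\tau-1+o(1)}$ as $s\to\infty$. If
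moreover $\lambda>0$, then
\[
\lim_{s\to\infty}\frac{\log E_s(T)}{\log s}=\lim_{s\to\infty}\frac{\log D_s(T)}{\log s}
=2\lambda\tau-1\,.
\]

{\rm(b)} There is a constant $c_0>0$, independent of $\tau$, such that for
$2\lambda\tau>1$
\[
\liminf_{s\to\infty}\,\sup_{t\le T}D_s(t)\ge c_0\,,\qquad
\limsup_{s\to\infty}\,\sup_{t\le T}E_s(t)\ge c_0\,.
\]
\end{theorem}

\begin{proof}
(a) The upper bound follows from Theorems~\ref{thm:egorov} and~\ref{thm:coh} by letting
$\mu\downarrow\lambda$. By Lemma~\ref{lem:barnes},
$\sigma\gamma(T)=s^{\lambda\tau-1/2+o(1)}$. The term
$\sigma^2Z(T)\le s^{2\lambda\tau-1+o(1)}$ is of smaller order, so Lemma~\ref{lem:low}
gives the lower bound.

(b) Here $\lambda>0$. Choose $t\in[0,T]$ such that
\[
e^{-3\lambda t/4}\gamma(t)\ge\tfrac12\sup_{u\le T}e^{-3\lambda u/4}\gamma(u)\,.
\]
Then $\gamma_*(t)\le2\gamma(t)$, and \eqref{Z} gives $Z(t)\le C\gamma(t)^2$. At such a
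time, Lemma~\ref{lem:low} reads
\begin{equation}\label{rec}
\sqrt{D_s(t)}\ge\Phi(\theta\gamma(t))\,,\qquad\sqrt{E_s(t)}\ge\Phi(\sigma\gamma(t))\,,
\qquad\Phi(a)=c(a-Ca^2)\,,
\end{equation}
for every $s\ge1$ and $0<\theta\le\sigma$. Fix $a_0=1/2C$ and $c_0=\Phi(a_0)^2>0$.

Since $e^{-3\lambda u/4}\gamma(u)=e^{(\lambda/4+o(1))u}$, we have $t/T\to1$ as
$T\to\infty$. Thus $\gamma(t)=s^{\lambda\tau+o(1)}$, and $\theta=a_0/\gamma(t)$ is smaller
than $\sigma$ for all large $s$. With this $\theta$, \eqref{rec} gives $D_s(t)\ge c_0$.

For $E_s$, take a sequence $t_n\to\infty$ of times as above. Let $s_n$ be the least spin
for which $\sigma\gamma(t_n)\le a_0$. Then $\sigma\gamma(t_n)\to a_0$ and
$t_n/\log s_n\to1/2\lambda<\tau$. By \eqref{rec}, $\liminf_nE_{s_n}(t_n)\ge c_0$.
\end{proof}

\begin{remarks*}
1. Let $t_{\mathrm E}$ be the first time at which $D_s$ exceeds a fixed level in
$(0,c_0)$. Theorem~\ref{thm:ehr} says that $t_{\mathrm E}/\log s\to1/2\lambda$, where the
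limit is infinite if $\lambda=0$.

2. For $E_s$, we obtain an error of order one only along a sequence of spins. For the
full sequence, part (a) shows that the error reaches $s^{-o(1)}$ by the time
$(\log s)/2\lambda$. If $\gamma_*\le C\gamma$, then \eqref{rec} is available at all
times, and the limit superior in (b) can be replaced by a limit inferior. We do not know
whether this is possible in general.
\end{remarks*}

\begin{example}
Let $\Lambda$ be the vertex set of a $q$-regular bipartite graph with adjacency matrix
$\mathsf A$. Consider the XY model
\[
H=-\sum_{\{x,y\}\text{ edge}}\bigl(M_1(x)M_1(y)+M_2(x)M_2(y)\bigr)\,.
\]
From \eqref{lin} we get $G_t\le e^{t\mathsf A}$. The N\'eel configuration
$M(x)=\epsilon_x(0,0,1)$, with $\epsilon_x=\pm1$ on the two sublattices, is stationary.
Identifying its tangent planes with $\C$, we can write \eqref{lin} as
$\dot\xi(x)=i\epsilon_x(\mathsf A\xi)(x)$. Multiplication by $i$ on the sublattice
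$\epsilon_x=-1$ turns this into $\dot\xi=\mathsf A\xi$. Hence the bound on $G_t$ is
attained at this configuration for all $x$ and $y$, and
\[
\lambda=q\,,\qquad\gamma(t)^2=\sup_xe^{2t\mathsf A}(x,x)\,.
\]

On $\Z^d$ we have $\lambda=2d$ and
$\gamma(t)^2=\bigl(\frac1{2\pi}\int_0^{2\pi}e^{4t\cos k}\,dk\bigr)^d\asymp(1+t)^{-d/2}e^{4dt}$,
where $\asymp$ denotes equality up to constant factors. In particular
$\gamma_*\asymp\gamma$. Theorem~\ref{thm:two} gives
\[
E_s(t)\asymp D_s(t)\asymp\frac{e^{4dt}}{s\,(1+t)^{d/2}}\,,
\]
as long as the right side is below a small constant. Both errors therefore first reach
any sufficiently small fixed level at the time
$\frac1{4d}\log s+\frac18\log\log s+O(1)$.

Now take the regular tree of degree $q\ge3$, and identify its vertices with $\Z^d$ by any
bijection. This interaction satisfies the hypothesis of \cite{FKL}. The norm of
$\mathsf A$ on $\ell^2$ is $2\sqrt{q-1}$, so $\gamma_*(t)\le e^{\lambda't}$ with
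$\lambda'=\max\{3q/4,2\sqrt{q-1}\}<\lambda$. By Theorem~\ref{thm:two}, both errors tend to
zero on $[0,\tau\log s]$ whenever $2\lambda'\tau<1$. Thus Theorem~\ref{thm:ehr}(b) is
false without \eqref{decay}.
\end{example}

\section{Mean-Field Limit}\label{sec:mf}

In the mean-field limit of \cite{FKL}, the spin $s\ge1/2$ is fixed and the lattice
spacing $h$ tends to zero. After rescaling the lattice and the spin operators, the model
is that of Section~\ref{sec:ls} with
\begin{equation}\label{kac}
H=\sum_nh^{(n-1)d}\sum_{i_1,\dots,i_n}\,\sum_{x_1,\dots,x_n\in\Lambda}
V^{(n)}_{i_1\dots i_n}(hx_1,\dots,hx_n)\,M_{i_1}(x_1)\cdots M_{i_n}(x_n)\,.
\end{equation}
The observables have the same form, with a single kernel in $p$ variables and the
prefactor $h^{pd}$.

The factor $r$ in \eqref{exact} no longer tends to $1$. We absorb it by letting the
classical spins have length $r$. Put $A^r(M)=A(rM)$ and
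$V^r(\alpha)=r^{\abs\alpha-1}V(\alpha)$, and let $\alpha^t_r$ be the classical evolution
on $\Gamma$ associated with $V^r$. Then $(\alpha^t_rA^r)(M)$ is the value of $A$ on the
solution of \eqref{LL} that starts from $rM$. Let
$\langle\alpha\rangle=\sum_z\abs{\alpha(z)}(\abs{\alpha(z)}-1)$ be the number of ordered
pairs of factors in $M^\alpha$ that share a site. The small parameter is
\[
\eta=\sup_{y\ne z}\sum_\alpha\abs{\alpha(y)}\abs{\alpha(z)}\abs{V^r(\alpha)}
+\sup_y\sum_\alpha\abs{\alpha(y)}\,\langle\alpha\rangle\,\abs{V^r(\alpha)}\,.
\]

\begin{theorem}\label{thm:mf}
Let $s\ge1/2$, $\norm{V^r}_2<\infty$ and $\mu=1+\norm{V^r}_1$. For
$A=\sum_\beta A(\beta)M^\beta\in\mathfrak P$ we have
\[
\norm{\qu\alpha^t\qu A-Q(\alpha^t_rA^r)}
\le\frac Cs\Bigl(\eta\,e^{2\mu t}\norm{A^r}_{(2)}
+\sum_\beta\langle\beta\rangle\,r^{\abs\beta}\abs{A(\beta)}\Bigr)\,,
\]
where $C$ depends only on an upper bound for $\norm{V^r}_2$.
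\end{theorem}

\begin{proof}
For every $s\ge1/2$ we have $\norm{\qu S_i(x)}\le r\le3$. The proof of
Lemma~\ref{lem:td} therefore applies with $r\abs{V^r}$ in place of $\abs V$.
Lemma~\ref{lem:mult} holds for all $s$.

We repeat the proof of \eqref{R2}, replacing each $X_l$ by $rm_l$ instead of $m_l$. By
\eqref{exact}, the error in one step now consists of the term with $\mathcal D^\pm_l$
alone. This derivative acts either on $f_k$ or on one of the at most
$\abs{\alpha(x_l)}-1$ other factors at the site $x_l$. Hence, with $n=\abs\alpha$,
\[
\bigl\lVert is[\qu{M^\alpha},Q(f)]-r^{n-1}Q(\{M^\alpha,f\})\bigr\rVert
\le\frac{Cr^{n-1}}s\Bigl(\langle\alpha\rangle\sum_k\norm{\nabla_{x_k}f}_\infty
+\sum_{k\ne l}\norm{\nabla_{x_l}\nabla_{x_k}f}_\infty\Bigr)\,.
\]
Multiplying by $\abs{V(\alpha)}$ and summing over $\alpha$ gives at most
$C\eta\norm f_{(2)}/s$. As in \eqref{duh}, Duhamel's formula and
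Lemma~\ref{lem:hess}(b), applied to $V^r$ with $K=1$, yield
\[
\norm{\qu\alpha^tQ(A^r)-Q(\alpha^t_rA^r)}\le C\eta\,s^{-1}e^{2\mu t}\norm{A^r}_{(2)}\,.
\]
The same replacement, starting from $Q(1)$, shows that
$\norm{\qu{M^\beta}-r^{\abs\beta}Q(M^\beta)}\le Cs^{-1}\langle\beta\rangle r^{\abs\beta}$.
Summing over $\beta$ completes the proof.
\end{proof}

\begin{example}
Suppose that \eqref{kac} contains finitely many kernels, all bounded and of finite range,
and that the kernel of $A$ is bounded and compactly supported. Then $\norm{V^r}_2$ and
$\norm{A^r}_{(2)}$ are bounded uniformly in $h\le1$, $s$ and $\Lambda$. The quantity
$\eta$ and the sum over $\beta$ are $O(h^d)$, because each has one free lattice variable
fewer. We obtain
\[
\norm{\qu\alpha^t\qu A-Q(\alpha^t_rA^r)}\le C\,\frac{h^d}s\,e^{Ct}\,.
\]
For such interactions, this replaces the bound $\epsilon+C(\epsilon,t,A)h^d$ of
\cite{FKL} by an explicit rate, which is useful up to times of order $\log(s/h^d)$. In
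contrast to the large-spin limit, we do not claim that the exponent is optimal.
\end{example}

\end{document}
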